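\documentclass[numbers=enddot,12pt,final,onecolumn,notitlepage]{scrartcl}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{framed}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newenvironment{theorem}[1][]
{\begin{theo}[#1]\begin{leftbar}}{\end{leftbar}\end{theo}}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{lemma}[1][]
{\begin{lem}[#1]\begin{leftbar}}{\end{leftbar}\end{lem}}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{corollary}[1][]
{\begin{coro}[#1]\begin{leftbar}}{\end{leftbar}\end{coro}}
\newtheorem{defi}[theo]{Definition}
\newenvironment{definition}[1][]
{\begin{defi}[#1]\begin{leftbar}}{\end{leftbar}\end{defi}}
\newtheorem{exam}[theo]{Example}
\newenvironment{example}[1][]
{\begin{exam}[#1]\begin{leftbar}}{\end{leftbar}\end{exam}}
\newtheorem{quest}[theo]{Question}
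\newenvironment{question}[1][]
{\begin{quest}[#1]\begin{leftbar}}{\end{leftbar}\end{quest}}
\newenvironment{statement}{\begin{quote}}{\end{quote}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bz}{\widehat{0}}
\newcommand{\bo}{\widehat{1}}

\begin{document}

\title{The push shuffles, and a characterization of the one-sided cycle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} A \emph{push} of a finite graded poset is an
order-preserving self-map that sends each element to itself or to an element
covering it. We let pushes act on maximal chains, and prove that all of them
are triangular in one explicit basis, over any commutative ring. This gives
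the eigenvalues of every Markov chain driven by pushes, with a product formula
for the multiplicities. On a deck of $n$ cards, we obtain a family of shuffles
with $n(2^{n-1}-1)$ parameters, containing both the Tsetlin library and the
time reversals of the one-sided cycle shuffles of Grinberg and Lafreni\`{e}re.
Other posets give chains on the flags of any matroid and on the linear
extensions of any poset.

We then prove converses. Consider any randomized rule that moves a requested
card upward, by an amount whose law depends only on the position of the card.
We show that the eigenvalues are linear in the request rates if and only if the
deck splits into packets, each of which undergoes a weighted, time-reversed
one-sided cycle shuffle. A second converse treats rules that see the labels of
the cards. Moreover, a finite monoid is $\RR$-trivial if and only if it divides
the monoid generated by the pushes of some deck of cards. Finally, we prove the
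conjecture of Grinberg and Lafreni\`{e}re that their shuffles remain
simultaneously triangularizable in the Hecke algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

A few Markov chains on permutations have eigenvalues that are linear functions
of their transition rates. The oldest example is the Tsetlin library, in which
each card is moved to the top of the deck at its own rate
\cite{Donnel91,KapRei91,Phatar91}. Bidigare, Hanlon and Rockmore
\cite{BiHaRo99} explained its spectrum through hyperplane arrangements. Their
theory was extended to left regular bands by Brown \cite{Brown00}, and then to
$\RR$-trivial monoids \cite{Steinb06,ASST15}, partly in response to Diaconis's
question of how far such methods can go \cite{Diacon98}.

Grinberg and Lafreni\`{e}re \cite{GriLaf24} found a family that seemed to have
a different origin. Their \emph{one-sided cycle shuffles} are the linear
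combinations of the elements
\begin{equation}
t_{\ell}=\sum_{j=\ell}^{n}\cyc_{\ell,\ell+1,\ldots,j}\qquad(1\leq\ell\leq n)
\label{eq.tl}
\end{equation}
of the group algebra of $S_{n}$. These elements do not commute, but they are
simultaneously triangularizable, with integer eigenvalues. The proof uses a
filtration of Fibonacci length. The commutators of the $t_{\ell}$ and their
action on Specht modules were studied in \cite{Grinbe23,Grinbe25}. The paper
\cite{GriLaf24} poses the problem of characterizing the shuffles that have
combinatorial eigenvalues, and asks which other families have such a
filtration. It also remarks, in a footnote to \S 3.1, that the weights of the
Tsetlin library do not seem to extend to the $t_{\ell}$.

We shall show that the two theories are instances of one construction, which
works in every graded poset, and that this construction is exhaustive in
several precise senses. Our main results are the following.

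\begin{enumerate}
\item \emph{Triangularization} (Theorem \ref{thm.main}). The pushes of a graded
poset act on its maximal chains, and all of them are triangular in one
explicit basis. For a deck of cards, the result reads as follows. Give each
card $e$ an arbitrary nonnegative increasing set function $\rho_{e}$. Whenever
$e$ lies below the set $x$ of the top $k$ cards, let $\rho_{e}(x)$ be the
total rate at which it jumps into the top $k+1$ positions. Then the
eigenvalues of the generator are the numbers
\[
-\sum_{i=1}^{m}\ \sum_{e\in A_{i}}\rho_{e}(A_{0}\cup\cdots\cup A_{i-1}),
\quad\text{with multiplicities }\prod_{i=1}^{m}(|A_{i}|-1),
\]
where $(A_{0},\ldots,A_{m})$ runs over the ordered set partitions of the deck,
with $A_{0}$ allowed to be empty. Constant functions $\rho_{e}$ give the
Tsetlin library. Functions that depend only on $|x|$, and not on $e$, give the
spectrum found in \cite{GriLaf24}.

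\item \emph{Characterization} (Theorems \ref{thm.online} and
\ref{thm.positional}). Let a requested card in position $j$ jump up to position
$\ell$ at rate $a_{j\ell}$. This class contains move-to-front, transposition,
move-ahead-$k$ and their randomizations, which are standard rules for
self-organizing lists \cite{Rivest76,HesHir85}. We prove that the eigenvalues
are linear in the request rates exactly when $a_{j\ell}$ is independent of $j$,
after splitting the deck into packets that do not interact. So linearity of the
spectrum singles out the one-sided cycle shuffles. Among the rules that read
the labels of the cards from the top down, and that can be combined with the
Tsetlin library, it singles out the chains in item 1.

\item \emph{Universality} (Theorem \ref{thm.universal}). The pushes of a lattice
generate an $\RR$-trivial monoid. Conversely, every random walk on an
$\RR$-trivial monoid is the image of a walk on decks of cards driven by
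products of pushes.
\end{enumerate}

The same method proves the conjecture on Hecke algebras from
\cite[\S 16.2]{GriLaf24} (Theorem \ref{thm.hecke}). An extension of this kind
was announced in \cite{Grinbe25} as forthcoming work.

Several special push shuffles are known besides the two above. They include
Brown's walks on flags of flats \cite{Brown00}, the $q$-Tsetlin library on
flags \cite{ABGS26}, the promotion chain of a rooted forest \cite{AyKlSc14},
and the Toom--Tsetlin model \cite{ASST15}. The last two live on the linear
extensions of special posets (see also \cite{PozSta18}). Ours is defined for
every poset and moves one element at a time, unlike the walks of
\cite{Brown00,Bjorne08}, which apply a whole order ideal or feasible word.

Some ideas are borrowed. Filtering by partially symmetric functions is the
method of \cite{GriLaf24}. The recursion behind our multiplicities appears in
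the appendix of \cite{Brown00} on generalized derangement numbers. For
lattices, once $\RR$-triviality is known, the existence of some triangular form
over a field also follows from \cite{Steinb06,ASST15}. The proof of
universality adapts the subword description of $\RR$-trivial languages due to
Brzozowski and Fich \cite{BrzFic80}.

\section{The algebraic setup}

\subsection{Basic notations}

Let $\kk$ be a commutative ring. For integers $s$ and $t$, we write
$[s,t]=\{s,s+1,\ldots,t\}$ and $[t]=[1,t]$.

Throughout, $P$ is a finite poset with a least element $\bz$ and a greatest
element $\bo$, all of whose maximal chains have $n+1$ elements. We write
$\rk x$ for the rank of $x$, and $x\lessdot y$ if $y$ covers $x$. The poset
$P_{\leq x}=\{y\mid y\leq x\}$ is of the same kind as $P$. For $x<y$, we set
\[
c(x,y):=\left\vert \{z\in P\mid x\lessdot z\leq y\}\right\vert \geq1 .
\]
A \emph{flag} is a maximal chain
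$X=(X_{0}\lessdot X_{1}\lessdot\cdots\lessdot X_{n})$. Let $\FF(P)$ be the set
of flags, and let $\VV(P)$ be the $\kk$-module of all functions
$\FF(P)\rightarrow\kk$.

\subsection{Pushes and their action on flags}

\begin{definition}
A \emph{push} of $P$ is an order-preserving map $g:P\rightarrow P$ such that
each $x\in P$ satisfies either $g(x)=x$ or $x\lessdot g(x)$. We say that $g$
\emph{fixes} $x$ in the first case and \emph{lifts} $x$ in the second.

For a flag $X$, we define $g\ast X=(Y_{0},\ldots,Y_{n})$ by $Y_{0}=\bz$ and
\[
Y_{k+1}=
\begin{cases}
g(X_{k}), & \text{if }g\text{ lifts }X_{k};\\
X_{k+1}, & \text{if }g\text{ fixes }X_{k}.
\end{cases}
\]
\end{definition}

\begin{lemma}
\label{lem.action}Let $g$ be a push, let $X$ be a flag, and let $Y=g\ast X$.

\textbf{(a)} If $g$ fixes $X_{k}$, then $Y_{k}=X_{k}$.

\textbf{(b)} The tuple $Y$ is a flag, and $X_{k}\lessdot Y_{k+1}$ for all $k<n$.
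\end{lemma}

\begin{proof}
The definition gives $X_{k}\lessdot Y_{k+1}$, so that $\rk Y_{k}=k$ for all $k$.
Each $Y_{k}$ is either $X_{k}$ or $g(X_{k-1})$. In both cases,
$Y_{k}\leq g(X_{k})$. If $g$ fixes $X_{k}$, then comparing ranks yields
$Y_{k}=X_{k}$, which proves \textbf{(a)}; it also yields $Y_{k}\leq Y_{k+1}$
when $k<n$. If $g$ lifts $X_{k}$, then $Y_{k}\leq g(X_{k})=Y_{k+1}$. This proves
\textbf{(b)}.
\end{proof}

We define an endomorphism $M_{g}$ of $\VV(P)$ by $(M_{g}f)(X)=f(g\ast X)$. A
\emph{push shuffle} is an operator
\begin{equation}
Q=\sum_{g}r_{g}\,(M_{g}-1)\qquad(r_{g}\in\kk), \label{eq.Q}
\end{equation}
where $g$ ranges over the pushes of $P$. If the $r_{g}$ are nonnegative reals,
then $Q$ generates the continuous-time Markov chain that applies $g$ at rate
$r_{g}$. If they also sum to $1$, then $Q+1$ is the transition matrix of the
corresponding chain in discrete time.

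\subsection{The card-shuffling interpretation}

Let $E$ be a set of $n$ cards, and let $P=2^{E}$ be the lattice of its subsets.
A \emph{deck} is an ordering $w=w_{1}w_{2}\cdots w_{n}$ of $E$, read from the
top. We identify it with the flag of the sets
$w^{(k)}=\{w_{1},\ldots,w_{k}\}$. For $\ell\leq j$, let $w^{j\rightarrow\ell}$
be the deck obtained by taking out $w_{j}$ and reinserting it in position
$\ell$.

Let $e\in E$, and let $V$ be an up-set of $2^{E\setminus\{e\}}$ (that is, a
family closed under passing to supersets within $E\setminus\{e\}$). Set
\[
g_{V,e}(x):=
\begin{cases}
x\cup\{e\}, & \text{if }x\in V;\\
x, & \text{otherwise.}
\end{cases}
\]
This is a push, because $x\in V$ and $x\subseteq y$ imply $e\in y$ or $y\in V$.
If $e=w_{j}$, then $g_{V,e}\ast w=w^{j\rightarrow\ell}$, where $\ell\leq j$ is
minimal with $w^{(\ell-1)}\in V$. If there is no such $\ell$, then the deck is
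unchanged. Thus, $e$ jumps to the highest place at which the set of cards above
it belongs to $V$.

\section{The push shuffles}

\subsection{The queue-jumping shuffles}

For a card $e$ and a function $\rho:2^{E\setminus\{e\}}\rightarrow\kk$, we
define an operator $J_{e}(\rho)$ by
\[
(J_{e}(\rho)f)(w)=\sum_{\ell=1}^{j-1}
\left(\rho(w^{(\ell-1)})-\rho(w^{(\ell-2)})\right)
\left(f(w^{j\rightarrow\ell})-f(w)\right),\qquad\text{where }w_{j}=e .
\]
Here, $\rho(w^{(-1)})$ means $0$. The operator $J_{e}(\rho)$ is linear in
$\rho$, and equals $M_{g_{V,e}}-1$ when $\rho$ is the indicator function of an
up-set $V$. These indicator functions span all functions, by M\"{o}bius
inversion. Hence, every sum
\[
\sum_{e\in E}J_{e}(\rho_{e})
\]
is a push shuffle. We call it a \emph{queue-jumping shuffle}. If each
$\rho_{e}$ is nonnegative and weakly increasing, then its level sets are
up-sets, so the rates $r_{g}$ can be chosen nonnegative. The value
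$\rho_{e}(E\setminus\{e\})$ plays no role, which leaves $n(2^{n-1}-1)$
parameters.

\subsection{\label{subsec.examples}Interesting push shuffles}

\paragraph{Move-to-$\ell$}
Let $K_{\ell,e}$ be the operator of the push $g_{V,e}$ for
$V=\{x\mid|x|\geq\ell-1\}$. This push brings $e$ up to position $\ell$ if $e$
is lower, and does nothing otherwise. The Tsetlin library has generator
$\sum_{e}p_{e}(K_{1,e}-1)$.

Take $E=[n]$, and identify a function $f$ with
$\sum_{w}f(w)w\in\kk[S_{n}]$. Let $R(t)$ denote right multiplication by $t$.
Since $w^{j\rightarrow\ell}=w\cdot\cyc_{\ell,\ell+1,\ldots,j}^{-1}$, the
coefficient of $w$ in $ft_{\ell}$ is
$\sum_{j\geq\ell}f(w^{j\rightarrow\ell})$. Therefore,
\begin{equation}
R(t_{\ell})=\sum_{e\in E}K_{\ell,e}-(\ell-1). \label{eq.Rtl}
\end{equation}
So each $t_{\ell}$ is, up to a scalar shift, a sum of $n$ non-invertible moves.
We may now give these moves different weights, and form
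\begin{equation}
\sum_{\ell,e}\lambda_{\ell}\,p_{e}\,(K_{\ell,e}-1). \label{eq.weighted}
\end{equation}
For equal weights $p_{e}$, this generates the time reversal of a one-sided
cycle shuffle.

\paragraph{Cutting in behind a friend}
The choice $\rho_{e}(x)=p_{e}+\sum_{b\in x}p_{be}$ describes a queue in which
$e$ jumps to the front at rate $p_{e}$, and jumps forward to the place just
behind $b$ at rate $p_{be}$.

\paragraph{Linear extensions}
Let $\Pi$ be any finite poset, and let $P$ be its lattice of order ideals, so
that flags are linear extensions. For $e\in\Pi$, let $g_{e}$ add $e$ to an
ideal $x$ if $e$ is a minimal element of $\Pi\setminus x$, and fix $x$
otherwise. This push moves $e$ forward as far as $\Pi$ permits. For a disjoint
union of chains, we recover the Toom--Tsetlin model of \cite{ASST15}.

If every principal order ideal of $\Pi$ is a chain, then a second push adds to
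$x$ the least element $e^{\prime}\leq e$ that is not in $x$, if there is one.
After reversing orders, this is the promotion operator of \cite{AyKlSc14} for
rooted forests.

\paragraph{Matroids and Coxeter groups}
Let $P$ be an upper semimodular lattice, $a$ an atom, and $V$ an up-set of $P$.
The map that sends $x\in V$ to $x\vee a$ and fixes all other elements is a push.
For geometric lattices and $V=P$, these are the moves of Brown's walk on flags
of flats. Pushes also exist outside of lattices. In the Bruhat order of a
finite Coxeter group, $x\mapsto\max\{x,sx\}$ is a push for each simple
reflection $s$, by the lifting property \cite[Proposition 2.2.7]{BjoBre05}.

\section{Triangularizing the pushes}

\subsection{The marked basis}

By a \emph{chain}, we now mean a possibly empty subset
$C=\{x_{1}<\cdots<x_{m}\}$ of $P\setminus\{\bo\}$. We set $x_{m+1}:=\bo$ and
\[
\delta_{C}:=\prod_{i=1}^{m}\left(c(x_{i},x_{i+1})-1\right),\qquad
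\omega(C):=\sum_{i=1}^{m}2^{\rk x_{i}}.
\]
For a push $g$, let $\chi_{C}(g)$ be $1$ if $g$ fixes all elements of $C$, and
$0$ otherwise.

For every pair $x<y$, choose an element $d(x,y)$ with
$x\lessdot d(x,y)\leq y$. A \emph{marking} of $C$ is a tuple
$\mathbf{z}=(z_{1},\ldots,z_{m})$ such that
\[
x_{i}\lessdot z_{i}\leq x_{i+1}\quad\text{and}\quad
z_{i}\neq d(x_{i},x_{i+1})\qquad\text{for all }i\in[m].
\]
Thus, $C$ has $\delta_{C}$ markings. Let $\phi_{C,\mathbf{z}}\in\VV(P)$ be the
indicator function of the set of flags that contain all the $x_{i}$ and all
the $z_{i}$.

\begin{theorem}
\label{thm.main}\textbf{(a)} The functions $\phi_{C,\mathbf{z}}$ form a basis of
the $\kk$-module $\VV(P)$.

\textbf{(b)} For every push $g$, we have
\[
M_{g}\phi_{C,\mathbf{z}}=\chi_{C}(g)\,\phi_{C,\mathbf{z}}
+\left(\text{a linear combination of }\phi_{C^{\prime},\mathbf{z}^{\prime}}
\text{ with }\omega(C^{\prime})<\omega(C)\right).
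\]
\end{theorem}

Hence, if the basis is ordered by increasing $\omega$, then the whole algebra
generated by the $M_{g}$ consists of upper-triangular matrices. We prove the
theorem after two lemmas.

\subsection{A filtration by initial segments}

For $k\in[0,n]$, let $U_{k}$ be the submodule of all functions that depend only
on $X_{0},\ldots,X_{k}$. Then $U_{0}$ consists of the constants, and
$U_{n}=\VV(P)$. Given $x\lessdot z$ with $\rk x=k$, and given
$h\in\VV(P_{\leq x})$, we define $\langle h,z\rangle\in U_{k+1}$ by
\[
\langle h,z\rangle(X)=
\begin{cases}
h(X_{0},\ldots,X_{k}), & \text{if }X_{k}=x\text{ and }X_{k+1}=z;\\
0, & \text{otherwise.}
\end{cases}
\]
The map $h\mapsto\langle h,z\rangle$ is injective.

\begin{lemma}
\label{lem.split}For each $k<n$, we have
\[
U_{k+1}=U_{k}\oplus\bigoplus_{\rk x=k}\ \
\bigoplus_{\substack{z\gtrdot x;\\z\neq d(x,\bo)}}
\langle\VV(P_{\leq x}),z\rangle .
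\]
\end{lemma}

\begin{proof}
The indicator functions of the initial segments $(X_{0},\ldots,X_{k+1})$ form a
basis of $U_{k+1}$. Group them according to $(X_{0},\ldots,X_{k})$. In each
group, replace the member with $X_{k+1}=d(X_{k},\bo)$ by the sum of the group.
The result is again a basis. The sums form a basis of $U_{k}$, and the
remaining members form bases of the other summands.
\end{proof}

If a push $g$ fixes $x$, then it restricts to a push $g|_{x}$ of $P_{\leq x}$.

\begin{lemma}
\label{lem.key}Let $g$ be a push, and let $x$, $z$, $k$ and $h$ be as above.
Then, modulo $U_{k}$, we have
\[
M_{g}\langle h,z\rangle\equiv
\begin{cases}
\langle M_{g|_{x}}h,z\rangle, & \text{if }g\text{ fixes }x;\\
0, & \text{if }g\text{ lifts }x.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $M_{g}\langle h,z\rangle=f_{1}+f_{2}$, where $f_{1}$ is supported on the
flags $X$ such that $g$ lifts $X_{k}$, and $f_{2}$ on those such that $g$ fixes
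$X_{k}$.

The entries of $g\ast X$ of ranks at most $k$ are always determined by
$X_{0},\ldots,X_{k}$. If $g$ lifts $X_{k}$, then so is the entry of rank $k+1$.
Hence, $f_{1}\in U_{k}$.

If $g$ fixes $X_{k}$, then $g\ast X$ agrees with $X$ in ranks $k$ and $k+1$, by
Lemma \ref{lem.action} \textbf{(a)} and the definition. So $f_{2}(X)=0$ unless
$X_{k}=x$ and $X_{k+1}=z$. In particular, $f_{2}=0$ if $g$ lifts $x$. If $g$
fixes $x=X_{k}$, then $g\ast X$ begins with
$g|_{x}\ast(X_{0},\ldots,X_{k})$. Thus,
$f_{2}=\langle M_{g|_{x}}h,z\rangle$ in this case.
\end{proof}

\subsection{Proof of the triangularity}

\begin{proof}[Proof of Theorem \ref{thm.main}.]
We induct on $n$, the case $n=0$ being trivial. The empty chain gives the
constant function $1$, which spans $U_{0}$ and is fixed by every $M_{g}$.

Let $C=\{x_{1}<\cdots<x_{m}\}$ be nonempty, and set $x=x_{m}$ and $k=\rk x$.
Deleting $x_{m}$ and $z_{m}$ from a marked chain $(C,\mathbf{z})$ gives a marked
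chain $(C^{-},\mathbf{z}^{-})$ of $P_{\leq x}$, for the same choice of $d$. We
have
\begin{equation}
\phi_{C,\mathbf{z}}=\langle\phi_{C^{-},\mathbf{z}^{-}},z_{m}\rangle
\qquad\text{and}\qquad\omega(C)=\omega(C^{-})+2^{k}. \label{eq.rec}
\end{equation}
Conversely, each marked chain of $P_{\leq x}$ extends in this way by each
$z_{m}\gtrdot x$ other than $d(x,\bo)$. By the induction hypothesis and Lemma
\ref{lem.split}, the following therefore holds for every $k^{\prime}\in[0,n]$:
The $\phi_{C^{\prime},\mathbf{z}^{\prime}}$ whose chain $C^{\prime}$ lies in
ranks less than $k^{\prime}$ form a basis of $U_{k^{\prime}}$. Taking
$k^{\prime}=n$ gives \textbf{(a)}.

In particular, $U_{k}$ is spanned by basis vectors with
$\omega(C^{\prime})<2^{k}\leq\omega(C)$. If $g$ lifts $x$, then
$\chi_{C}(g)=0$, and \textbf{(b)} follows from Lemma \ref{lem.key}. If $g$
fixes $x$, then $\chi_{C}(g)=\chi_{C^{-}}(g|_{x})$, and \textbf{(b)} follows
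from Lemma \ref{lem.key}, the induction hypothesis for $g|_{x}$, and
\eqref{eq.rec}.
\end{proof}

\section{The eigenvalues and their multiplicities}

\subsection{The spectrum}

For the push shuffle \eqref{eq.Q} and a chain $C$, let $r(C)$ be the sum of the
$r_{g}$ over all pushes $g$ that lift at least one element of $C$.

\begin{corollary}
\label{cor.spec}Every push shuffle $Q$ satisfies
\[
\det(\zeta-Q)=\prod_{C}\left(\zeta+r(C)\right)^{\delta_{C}}
\qquad\text{and}\qquad\prod_{\delta_{C}>0}\left(Q+r(C)\right)=0 .
\]
If $\kk$ is a field and the $r(C)$ with $\delta_{C}>0$ are distinct, then $Q$ is
diagonalizable.
\end{corollary}

\begin{proof}
List the chains with $\delta_{C}>0$ as $C_{1},C_{2},\ldots$ in order of weakly
increasing $\omega$. Let $F_{i}$ be the span of the $\phi_{C_{j},\mathbf{z}}$
with $j\leq i$. Then $F_{i}/F_{i-1}$ is free of rank $\delta_{C_{i}}$, and
Theorem \ref{thm.main} gives $(Q+r(C_{i}))F_{i}\subseteq F_{i-1}$. All claims
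follow.
\end{proof}

\begin{corollary}
\label{cor.deck}The eigenvalues of the queue-jumping shuffle
$\sum_{e}J_{e}(\rho_{e})$ are indexed by the decompositions
$E=A_{0}\sqcup A_{1}\sqcup\cdots\sqcup A_{m}$ with $m\geq0$ and $|A_{i}|\geq2$
for all $i\geq1$. Such a decomposition contributes the eigenvalue
\[
-\sum_{i=1}^{m}\ \sum_{e\in A_{i}}\rho_{e}(A_{0}\cup\cdots\cup A_{i-1})
\]
with multiplicity $\prod_{i=1}^{m}(|A_{i}|-1)$.
\end{corollary}

\begin{proof}
Encode a chain by $x_{i}=A_{0}\cup\cdots\cup A_{i-1}$. Then
$c(x_{i},x_{i+1})=|A_{i}|$. If $e\in A_{0}$, then $g_{V,e}$ fixes the chain. If
$e\in A_{i}$ with $i\geq1$, then $x_{i}$ is the largest member of the chain
that avoids $e$. So $g_{V,e}$ lifts some member if and only if $x_{i}\in V$.
Now apply Corollary \ref{cor.spec} and linearity in the $\rho_{e}$.
\end{proof}

\begin{example}
\label{exa.GL}For the weighted shuffle \eqref{eq.weighted}, the eigenvalues are
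\[
-\sum_{i=1}^{m}\left(\lambda_{1}+\cdots+\lambda_{|x_{i}|+1}\right)
\sum_{e\in A_{i}}p_{e}.
\]
To compare this with \cite{GriLaf24}, set $I=\{|x_{1}|+1,\ldots,|x_{m}|+1\}$.
The conditions $|A_{i}|\geq2$ say that $I$ is a \emph{lacunar} subset of
$[n-1]$, meaning one without two consecutive integers. By \eqref{eq.Rtl}, the
corresponding eigenvalue of $R(t_{\ell})$ is
\[
m_{I,\ell}:=\min\{i\in I\cup\{n+1\}\mid i\geq\ell\}-\ell .
\]
The chains with a given $I$ have total multiplicity
\[
\delta_{I}:=\binom{n}{|A_{0}|,\ldots,|A_{m}|}\prod_{i=1}^{m}(|A_{i}|-1).
\]
These are the formulas of \cite[\S\S 12--13]{GriLaf24}. Thus, the weights
$p_{e}$ split the eigenvalue of $I$ according to the set partitions counted by
the multinomial coefficient.
\end{example}

\begin{example}
Let $\Pi$ be any finite poset, and move each $e\in\Pi$ forward as far as
possible at rate $p_{e}$. Write $\operatorname{Min}S$ for the set of minimal
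elements of $S\subseteq\Pi$. Each chain of order ideals
$x_{1}\subsetneq\cdots\subsetneq x_{m+1}=\Pi$ contributes the eigenvalue
\[
-\sum_{e\in\bigcup_{i}\operatorname{Min}(\Pi\setminus x_{i})}p_{e}
\quad\text{with multiplicity}\quad
\prod_{i=1}^{m}\left(\left\vert \operatorname{Min}(x_{i+1}\setminus x_{i})
\right\vert -1\right).
\]
For instance, if $\Pi=\{1,2,3\}$ has the single relation $1<2$, then the three
eigenvalues are $0$, $-p_{1}-p_{3}$ and $-p_{2}-p_{3}$.
\end{example}

\subsection{The spectral gap and the mixing time}

Call $x\neq\bo$ \emph{branching} if it has at least two covers. Assume that all
$r_{g}$ are nonnegative reals, and that $P$ has a branching element. For each
rank $k$ that contains one, let $\gamma_{k}$ be the minimum of $r(\{x\})$ over
the branching $x$ of rank $k$. Let $\gamma=\min_{k}\gamma_{k}$.

\begin{corollary}
The second largest eigenvalue of $Q$, counted with multiplicity, is $-\gamma$.
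If $\gamma>0$, then the stationary distribution is unique, and the total
variation distance from it at time $t$ is at most
$\Pr(\sum_{k}\xi_{k}>t)$. Here, the $\xi_{k}$ are independent exponential
variables of rates $\gamma_{k}$.
\end{corollary}

\begin{proof}
If $C$ is nonempty and $\delta_{C}>0$, then its largest element $x$ is
branching, and $r(C)\geq r(\{x\})$. Conversely, $\delta_{\{x\}}>0$ for each
branching $x$. This gives the first claim.

Apply the same random pushes to two flags. Once they agree in ranks at most
$k$, they do so forever. If their common entry of rank $k$ is not branching,
then they also agree in rank $k+1$. Otherwise, the pushes that lift this entry
arrive at rate at least $\gamma_{k}$, and any one of them creates agreement in
rank $k+1$. So the coupling time is stochastically dominated by
$\sum_{k}\xi_{k}$.
\end{proof}

In particular, the mixing time is $O(n/\gamma)$, however many flags there are.
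For the random-to-below shuffle, $\sum_{k}1/\gamma_{k}$ is the expected bookmark
time of \cite[\S 15]{GriLaf24}.

\section{\label{sec.converse}Which shuffles have a linear spectrum?}

In this section, $\kk=\mathbb{R}$. We study Markov chains on decks in which
each transition moves a single card upward.

\subsection{Linear spectra}

Let $A(p)$ be a square matrix that depends linearly on parameters $p$. We say
that it has a \emph{linear spectrum} if
\[
\det(\zeta-A(p))=\prod_{i}(\zeta-L_{i}(p))
\]
for some linear forms $L_{i}$ with complex coefficients. This is the
\emph{property L} of Motzkin and Taussky \cite{MotTau52}. It follows from
simultaneous triangularizability, but is weaker in general.

Recall the Perron--Frobenius theorem: An irreducible real matrix with
nonnegative off-diagonal entries has a simple real eigenvalue, its \emph{Perron
root}, which exceeds the real parts of all other eigenvalues. If all row sums
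are equal, then the Perron root is their common value.

\begin{lemma}
\label{lem.L}Let $A(p)$ have a linear spectrum.

\textbf{(a)} Restrict $p$ to a linear subspace. Then the action of $A(p)$ on any
subquotient that is invariant for all these $p$ has a linear spectrum.

\textbf{(b)} Let $\mathcal{O}$ be a connected set of real parameters for which
$A(p)$ is irreducible with nonnegative off-diagonal entries. Then the Perron
root is given on all of $\mathcal{O}$ by a single one of the forms $L_{i}$.
\end{lemma}

\begin{proof}
Part \textbf{(a)} follows from unique factorization of polynomials. For
\textbf{(b)}, consider the subsets of $\mathcal{O}$ on which the Perron root
equals $L_{i}$. They are closed and cover $\mathcal{O}$. They are disjoint,
since the Perron root is simple. So one of them is $\mathcal{O}$.
\end{proof}

\subsection{Rules that read the deck from the top}

An \emph{online rule} for the card $e$ assigns a rate $r_{e}(u)\geq0$ to each
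word $u$ of at most $n-2$ distinct cards other than $e$. Whenever the deck
begins with $u$, the card $e$ jumps to the place just below $u$ at this rate.
The generator is given by
\[
(Q_{e}f)(w)=\sum_{\ell=1}^{j-1}r_{e}(w_{1}\cdots w_{\ell-1})
\left(f(w^{j\rightarrow\ell})-f(w)\right),\qquad\text{where }w_{j}=e .
\]
Let $\rho_{e}(u)$ be the sum of $r_{e}(u^{\prime})$ over all prefixes
$u^{\prime}$ of $u$, including the empty word and $u$ itself.

\begin{theorem}
\label{thm.online}Given an online rule for each card, consider the operators
\[
\sum_{e\in E}\theta_{e}Q_{e}+\sum_{e\in E}p_{e}(K_{1,e}-1)
\]
with parameters $\theta_{e}$ and $p_{e}$. The following are equivalent:

\textbf{(i)} They have a linear spectrum.

\textbf{(ii)} They are simultaneously triangularizable.

\textbf{(iii)} Each $\rho_{e}(u)$ depends only on $e$ and on the set of cards in
$u$. In other words, each $Q_{e}$ is a queue-jumping shuffle $J_{e}(\rho_{e})$.
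\end{theorem}

\begin{proof}
Theorem \ref{thm.main} shows that \textbf{(iii)} implies \textbf{(ii)}, which
clearly implies \textbf{(i)}. Assume \textbf{(i)}. Fix a card $e$ and a set
$x\subseteq E\setminus\{e\}$ of size $k\in[2,n-2]$. Since $x$ has at least two
covers, we can choose $z\gtrdot x$ with $z\neq d(x,E)$.

The space $U_{k}$ is invariant under $Q_{e}$. Indeed, jumps to positions
$\ell>k$ do not affect the top $k$ cards. For $\ell\leq k$, the top $k$ cards
determine both the rate of the jump and the new top $k$ cards.

Next, let $f=\langle h,z\rangle$ with $h\in\VV(2^{x})$. If $e\in w^{(k)}$, then
$w^{(k)}\neq x$, and this stays so after a jump of $e$. Hence, $(Q_{e}f)(w)=0$.
If $e=w_{j}$ with $j>k$, then
\[
(Q_{e}f)(w)=\sum_{\ell=1}^{k+1}r_{e}(w_{1}\cdots w_{\ell-1})
f(w^{j\rightarrow\ell})-\rho_{e}(w_{1}\cdots w_{k})f(w).
\]
The sum on the right depends only on $w_{1},\ldots,w_{k}$. Therefore,
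$Q_{e}\langle h,z\rangle\equiv-\langle\rho_{e}h,z\rangle$ modulo $U_{k}$.

Set all parameters to $0$ except for $\theta=\theta_{e}$ and the $p_{b}$ with
$b\in x$. By the above and Lemma \ref{lem.key}, the subquotient
$(U_{k}\oplus\langle\VV(2^{x}),z\rangle)/U_{k}$ is invariant. Our operator acts
on it as
\[
T(p)-\theta\operatorname{diag}(\rho_{e}),
\]
where $T(p)$ is the generator of the Tsetlin library on the orderings of $x$.
For positive $p_{b}$ and real $\theta$, its Perron root is a linear form, by
Lemma \ref{lem.L}. So the derivative of this root with respect to $\theta$ does
not depend on $p$.

At $\theta=0$, this derivative is $-\sum_{u}\pi_{p}(u)\rho_{e}(u)$, by the
first-order perturbation formula for a simple eigenvalue. Here,
\[
\pi_{p}(u)=\prod_{i=1}^{k}\frac{p_{u_{i}}}{p_{u_{i}}+\cdots+p_{u_{k}}}
\]
is the stationary distribution of the Tsetlin library \cite{Hendri72}. Given an
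ordering $u$ of $x$, take $p_{u_{i}}=\varepsilon^{i}$ and let
$\varepsilon\rightarrow0$. Then $\pi_{p}$ converges to the point mass at $u$.
Hence, $\rho_{e}(u)$ is the same for all orderings $u$ of $x$. As there is
nothing to prove for $k\leq1$, this gives \textbf{(iii)}.
\end{proof}

\subsection{Rules that depend only on positions}

A \emph{positional rule} is an array of reals $a_{j\ell}\geq0$ indexed by
$1\leq\ell<j\leq n$. Each card $e$ is requested at rate $p_{e}$, and the
generator is given by
\[
(Q(p)f)(w)=\sum_{\ell<j}p_{w_{j}}\,a_{j\ell}
\left(f(w^{j\rightarrow\ell})-f(w)\right).
\]
Such a rule need not be online, since the rate of a jump may depend on where
the card starts. We also no longer add the Tsetlin library to it.

\begin{theorem}
\label{thm.positional}For a positional rule, the following are equivalent:

\textbf{(i)} The operators $Q(p)$ have a linear spectrum.

\textbf{(ii)} The operators $Q(p)$ are simultaneously triangularizable.

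\textbf{(iii)} There exist a partition of $[n]$ into intervals and reals
$\lambda_{\ell}\geq0$ such that $a_{j\ell}=\lambda_{\ell}$ when $\ell$ and $j$
lie in the same interval, and $a_{j\ell}=0$ otherwise.
\end{theorem}

In particular, if the Markov chain is irreducible, then its spectrum is linear
if and only if $Q(p)$ is the weighted shuffle \eqref{eq.weighted}.

Before the proof, we need some notation and two lemmas. A \emph{jump}
$j\rightarrow\ell$ is a pair with $a_{j\ell}>0$. We set
\[
\sigma_{j}:=\sum_{\ell<j}a_{j\ell},\qquad
u_{k}:=\sum_{\ell\leq k<j}a_{j\ell},\qquad
\kappa_{s,t}:=\sum_{\ell<s\leq j\leq t}a_{j\ell}.
\]
Note that $\sigma_{1}=0$. An interval $[s,t]$ is \emph{connected} if, for each
$k\in[s,t-1]$, there is a jump $j\rightarrow\ell$ with
$s\leq\ell\leq k<j\leq t$.

\begin{lemma}
\label{lem.interval}Assume that $Q(p)$ has a linear spectrum, and let
$1\leq s\leq t\leq n$.

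\textbf{(a)} If $\kappa_{s,t}=0$, then the restriction of the rule to the
positions in $[s,t]$ has a linear spectrum.

\textbf{(b)} If $[s,t]$ is connected, then
$\kappa_{s,t}=(t-s+1)\min_{j\in[s,t]}\sigma_{j}$.
\end{lemma}

\begin{proof}
Choose $t-s+1$ cards, and give weight $0$ to all others. A card of weight $0$
never moves up. Hence, $Q(p)$ is block-triangular, with one diagonal block for
each placement of the cards of weight $0$. Choose a placement that fills the
complement of $[s,t]$, and let $G(p)$ be its block. This matrix is indexed by
the bijections $w$ from $[s,t]$ to the chosen cards. Its off-diagonal entries
come from the jumps inside $[s,t]$, and its diagonal entries are
$-\sum_{j=s}^{t}p_{w_{j}}\sigma_{j}$. It has a linear spectrum by Lemma
\ref{lem.L}. If $\kappa_{s,t}=0$, then it is the generator of the restricted
rule. This proves \textbf{(a)}.

For \textbf{(b)}, let $H$ be the group generated by the cycles
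$\cyc_{\ell,\ldots,j}$ for all jumps $j\rightarrow\ell$ inside $[s,t]$. It is
transitive on $[s,t]$, since this interval is connected. The matrix $G(p)$ is
block-diagonal, with blocks indexed by the sets $wH$. Fix one such block. For
positive $p$, it is irreducible, so its Perron root is a linear form in $p$.
Relabeling the cards by an element of $wHw^{-1}$ preserves the set $wH$, and
these relabelings act transitively on the chosen cards. So the form is
$-\mu\sum_{e}p_{e}$ for some constant $\mu$.

We compute $\mu$ in two ways. If all chosen cards have weight $1$, then each
row sum is $-\kappa_{s,t}$. Hence, $\kappa_{s,t}=(t-s+1)\mu$. If one card has
weight $1$ and the others have weight $0$, then the block is triangular when
ordered by the position of that card. Its diagonal entries are the
$-\sigma_{j}$ for $j\in[s,t]$, and all of them occur, by transitivity. The
largest real part of an eigenvalue is continuous in $p$. Thus,
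$\mu=\min_{j}\sigma_{j}$.
\end{proof}

For the rest of this section, $x$ and $y$ are scalars. Give one card the weight
$y$, and all other cards the weight $x$. The position of the first card is
then a Markov chain on $[n]$. It goes from $i$ to $\ell<i$ at rate
$ya_{i\ell}$, and from $i$ to $i+1$ at rate $xu_{i}$. Let $A(x,y)$ be its
generator.

\begin{lemma}
\label{lem.pencil}Assume that $Q(p)$ has a linear spectrum. Then the eigenvalues
of $A(x,y)$ are linear forms $-(\alpha_{i}y+\beta_{i}x)$ for $i\in[n]$. Here,
$(\alpha_{i})$ is a rearrangement of $(\sigma_{1},\ldots,\sigma_{n})$, and
$(\beta_{i})$ is a rearrangement of $(u_{1},\ldots,u_{n-1},0)$.
\end{lemma}

\begin{proof}
The functions of the position of the first card form an invariant subspace, so
Lemma \ref{lem.L} applies. The matrices $A(0,1)$ and $A(1,0)$ are triangular,
and their diagonals give the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.positional}.]
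Assume \textbf{(iii)}. The set of cards in each interval never changes. So the
space of functions is a direct sum of invariant tensor products, with one
tensor factor for each interval. On each of them, $Q(p)$ is a sum of operators
of the form \eqref{eq.weighted}, each acting on one factor. Tensor products of
the bases from Theorem \ref{thm.main}, ordered lexicographically, then give
\textbf{(ii)}. Clearly, \textbf{(ii)} implies \textbf{(i)}.

From now on, assume \textbf{(i)}. Call a position $s$ \emph{idle} if
$\sigma_{s}=0$.

\begin{statement}
\textit{Claim 1:} No jump $j\rightarrow\ell$ passes over an idle position $s$
(that is, satisfies $\ell<s<j$).
\end{statement}

[\textit{Proof of Claim 1:} Otherwise, choose such a jump with $j-\ell$ minimal.
The interval $[\ell,j]$ is connected and contains an idle position. Thus,
$\kappa_{\ell,j}=0$ by Lemma \ref{lem.interval} \textbf{(b)}. By part
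\textbf{(a)} of that lemma, we may restrict the rule to $[\ell,j]$. So we assume
that our jump is $n\rightarrow1$, and that no other jump passes over an idle
position. Let $s$ be the largest idle position, so that $1<s<n$. Set
$b=a_{n1}>0$.

Suppose that there is another jump from $n$. Then every $i\in[s+1,n]$ has a jump
that lands in $[s,i-1]$. So $[s,n]$ is connected, and Lemma
\ref{lem.interval} \textbf{(b)} gives $\kappa_{s,n}=0$. This contradicts $b>0$.

Hence, the last row of $A(x,y)$ is $(yb,0,\ldots,0,-yb)$. Deleting the last row
and the first column of $\zeta-A(x,y)$ leaves a triangular matrix with diagonal
entries $-xu_{i}$. Expanding along the last row, we obtain
\[
\det(\zeta-A(x,y))=(\zeta+yb)\,\Delta(\zeta,x,y)-yb\,x^{n-1}u_{1}\cdots u_{n-1}
\]
for some polynomial $\Delta$. We have $u_{i}\geq b>0$ for all $i<n$. So only one
of the $\beta_{i}$ in Lemma \ref{lem.pencil} vanishes, whereas at least two of
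the $\alpha_{i}$ do. Therefore, $-\beta x$ is an eigenvalue for some $\beta>0$.
Substituting $\zeta=-\beta x$ shows that $by-\beta x$ divides the monomial
$yx^{n-1}$, which is absurd.] \medskip

Cut $[n]$ into intervals, starting a new one at each idle position. By Claim 1,
no jump joins two of these intervals. By Lemma \ref{lem.interval}
\textbf{(a)}, we may treat each interval separately. It thus remains to show
the following: If $\sigma_{j}>0$ for all $j\geq2$, then $a_{j\ell}$ does not
depend on $j$.

We induct on $n$. The claim is trivial for $n\leq2$, so let $n\geq3$.
Restricting the rule to $[1,n-1]$, we find that $a_{j\ell}=\lambda_{\ell}$ for
all $\ell<j\leq n-1$. For $k\in[n-2]$, set
\[
\Lambda_{k}:=\lambda_{1}+\cdots+\lambda_{k}=\sigma_{k+1},\qquad
B_{k}:=a_{n1}+\cdots+a_{nk},\qquad D_{k}:=B_{k}-\Lambda_{k}.
\]
Let $B:=\sigma_{n}$, so that $B_{k}\leq B$. We must prove that all $D_{k}$
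vanish.

\begin{statement}
\textit{Claim 2:} Let $k\in[n-2]$ satisfy $B_{k}<B$. Then
$D_{k}=m\cdot\min\{0,B-\Lambda_{k}\}$ for some integer $m\geq2$.
\end{statement}

[\textit{Proof of Claim 2:} Let $s>k$ be minimal such that some jump lands in
$s$. Since $B_{k}<B$, such an $s\leq n-1$ exists. Minimality gives
$\Lambda_{s-1}=\Lambda_{k}$ and $B_{s-1}=B_{k}$. If $a_{ns}>0$, then $[s,n]$ is
connected. Otherwise, $s\leq n-2$ and $\lambda_{s}>0$, so $n-1\rightarrow s$ is
a jump. Some jump from $n$ lands in $[s,n-1]$, because $B_{s-1}<B$. So $[s,n]$
is connected in this case too. With $m=n-s+1$, Lemma \ref{lem.interval}
\textbf{(b)} now reads
\[
(m-1)\Lambda_{k}+B_{k}=m\cdot\min\{\Lambda_{k},B\}.
\]
Subtracting $m\Lambda_{k}$ gives the claim.] \medskip

If $B_{k}=B$, then $D_{k}=B-\Lambda_{k}$. Together with Claim 2, this shows that
\begin{equation}
D_{k}=0\qquad\text{whenever }\Lambda_{k}=B. \label{eq.resonant}
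\end{equation}
Assume, for the sake of contradiction, that some $D_{k}$ is nonzero. Then there
is a largest $K\in[n-2]$ with $\Lambda_{K}\neq B$. We claim that
\begin{equation}
\vartheta:=\frac{D_{K}}{B-\Lambda_{K}}\geq1. \label{eq.theta}
\end{equation}
If $B_{K}=B$, then $\vartheta=1$. If $B_{K}<B<\Lambda_{K}$, then
$\vartheta\geq2$ by Claim 2. In the remaining case, $B_{k}<B$ and
$\Lambda_{k}<B$ for all $k\leq K$. Then Claim 2 and \eqref{eq.resonant} force
all $D_{k}$ to vanish, contrary to our assumption. This proves
\eqref{eq.theta}.

Let $L$ be the operator induced by $-A(x,1)$ on the functions on $[n]$ modulo
constants. For $k\in[0,n-1]$, let $h_{k}$ be the indicator function of $[k]$.
Then $h_{0}=0$, and $h_{1},\ldots,h_{n-1}$ form a basis modulo constants. Set
$\Lambda_{n-1}:=B$ and $D_{n-1}:=0$. A jump from a position $i>k$ lands in $[k]$
at total rate $\Lambda_{k}$ if $i<n$, and at total rate $\Lambda_{k}+D_{k}$ if
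$i=n$. Hence,
\[
A(x,1)h_{k}=\Lambda_{k}(1-h_{k})+D_{k}(1-h_{n-1})-xu_{k}(h_{k}-h_{k-1}).
\]
With $\Gamma_{k}:=\Lambda_{k}+xu_{k}$, this becomes
\[
Lh_{k}=\Gamma_{k}h_{k}-xu_{k}h_{k-1}+D_{k}h_{n-1}.
\]
Apart from loops, the only cycles in the graph of this matrix are
$k\rightarrow n-1\rightarrow n-2\rightarrow\cdots\rightarrow k$. Any two of them
meet at $n-1$. Also, $D_{k}=0$ for $k>K$. Expanding the determinant therefore
gives
\begin{equation}
\frac{\det(\zeta-L)}{\prod_{j=1}^{n-1}(\zeta-\Gamma_{j})}
=1-\sum_{k=1}^{K}\frac{D_{k}}{\zeta-\Gamma_{k}}
\prod_{j=k+1}^{n-1}\frac{-xu_{j}}{\zeta-\Gamma_{j}}. \label{eq.det}
\end{equation}

Fix a real $\eta\leq0$, substitute $\zeta=B+\eta x$, and let $x\rightarrow0$.
Note that $u_{j}\geq\sigma_{j+1}>0$ and
$\zeta-\Gamma_{j}=B-\Lambda_{j}+x(\eta-u_{j})$. We compute the limit of each
side of \eqref{eq.det}.

Passing to the quotient by constants removes the zero form from the list in
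Lemma \ref{lem.pencil}. So the eigenvalues of $L$ can be written as
$\Lambda_{j}+x\beta_{j}$ for $j\in[n-1]$, with all $\beta_{j}>0$. The left side
is thus
\[
\prod_{j=1}^{n-1}\frac{B-\Lambda_{j}+x(\eta-\beta_{j})}
{B-\Lambda_{j}+x(\eta-u_{j})}.
\]
Each factor tends to $1$ or to $(\eta-\beta_{j})/(\eta-u_{j})$. Hence, the limit
is nonzero.

On the right side, $-xu_{j}/(\zeta-\Gamma_{j})$ tends to $u_{j}/(u_{j}-\eta)$ if
$\Lambda_{j}=B$, and to $0$ otherwise. The quotients $D_{k}/(\zeta-\Gamma_{k})$
stay bounded, by \eqref{eq.resonant}. Each addend with $k<K$ contains the
factor $j=K$, and so tends to $0$. The limit is therefore
\[
1-\vartheta\prod_{j=K+1}^{n-1}\frac{u_{j}}{u_{j}-\eta}.
\]
As $\eta$ decreases from $0$ to $-\infty$, this nonempty product decreases
continuously from $1$ to $0$. By \eqref{eq.theta}, the limit is $0$ for some
$\eta\leq0$. This is a contradiction.

Thus, all $D_{k}$ vanish, so $a_{n\ell}=\lambda_{\ell}$ for all $\ell\leq n-2$.
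Setting $\lambda_{n-1}:=a_{n,n-1}$ completes the induction, and proves
\textbf{(iii)}.
\end{proof}

\section{Further algebraic consequences}

\subsection{Pushes and $\RR$-trivial monoids}

A finite monoid $N$ is \emph{$\RR$-trivial} if $aN=bN$ implies $a=b$. This
property passes to submonoids and quotients \cite[\S 2.2]{ASST15}. A monoid
\emph{divides} another if it is a quotient of a submonoid of it. Let $\NN(P)$
be the monoid generated under composition by the maps $X\mapsto g\ast X$, where
$g$ ranges over the pushes of $P$.

\begin{theorem}
\label{thm.universal}\textbf{(a)} If $P$ is a lattice, then $\NN(P)$ is
$\RR$-trivial.

\textbf{(b)} Let $N$ be a finite $\RR$-trivial monoid, generated by
$A\subseteq N$. Then there exist a finite set $E$, elements
$m_{a}\in\NN(2^{E})$ for $a\in A$, a set $W$ of decks stable under all $m_{a}$,
and a surjection $\pi:W\rightarrow N$ such that
\[
\pi(m_{a}w)=a\cdot\pi(w)\qquad\text{for all }a\in A\text{ and }w\in W.
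\]

\textbf{(c)} A finite monoid is $\RR$-trivial if and only if it divides
$\NN(2^{E})$ for some finite set $E$.
\end{theorem}

By \textbf{(a)} and \eqref{eq.Rtl}, the time reversals of the one-sided cycle
shuffles are walks on an $\RR$-trivial monoid, although they were defined as
walks on a group. By \textbf{(b)}, each left random walk on an $\RR$-trivial
monoid is a lumping of a walk on decks driven by products of pushes. This
includes all hyperplane walks and all walks on left regular bands.

\begin{proof}
\textbf{(a)} For $x\neq\bo$ and a flag $X$, let $j$ be maximal with
$X_{j}\leq x$, and set $\nu_{x}(X):=x\vee X_{j+1}$. If $X_{k}=x$, then
$\nu_{x}(X)=X_{k+1}$.

\begin{statement}
\textit{Claim 1:} If a push $g$ fixes $x$, then $\nu_{x}(g\ast X)=\nu_{x}(X)$.
\end{statement}

[\textit{Proof of Claim 1:} Let $Y=g\ast X$. If $g$ fixes $X_{j}$, then $Y$
agrees with $X$ in ranks $j$ and $j+1$, and we are done. Otherwise,
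$Y_{j+1}=g(X_{j})\leq g(x)=x$. So $Y_{j+1}\neq X_{j+1}$, and in particular
$j+1<n$. By Lemma \ref{lem.action} \textbf{(b)}, the element $Y_{j+2}$ covers
both $Y_{j+1}$ and $X_{j+1}$, and so is their join. Thus, $Y_{j+2}\not\leq x$
and $\nu_{x}(Y)=x\vee Y_{j+2}=x\vee X_{j+1}$.] \medskip

\begin{statement}
\textit{Claim 2:} Let $u\in\NN(P)$ be a product of pushes, and let $g$ be one of
its factors. For every flag $X$ and every $k\in[0,n]$, the flags $u^{k}(X)$ and
$u^{k}(g\ast X)$ agree in ranks at most $k$.
\end{statement}

[\textit{Proof of Claim 2:} We induct on $k$, the case $k=0$ being trivial.
Assume the claim for some $k<n$. Apply the factors of $u$ to both flags, one at
a time. Agreement in an initial range of ranks is never destroyed. If some
factor lifts the current common entry of rank $k$, then it creates agreement in
rank $k+1$. Otherwise, this entry $x$ never changes, and all factors of $u$ fix
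it. By Claim 1, both flags then have the entry $\nu_{x}(X)$ in rank $k+1$.]
\medskip

Claim 2 for $k=n$ shows that $(st)^{n}s=(st)^{n}$ for all $s,t\in\NN(P)$. If
$as=b$ and $bt=a$, then $a=a(st)^{n}=a(st)^{n}s=as=b$. This proves \textbf{(a)}.
\medskip

\textbf{(b)} For a word $u$ over $A$, let $\overline{u}$ be its product in $N$.
Let $E$ consist of all nonempty words over $A$ of length at most $|N|$, and one
extra card $\star$. For words $u$ and $v$, let $\tau_{u}(v)$ be the length of
the shortest prefix of $u$ that contains $v$ as a subsequence, or $\infty$ if
there is none. Set $\tau_{u}(\star):=|u|+\frac{1}{2}$. We say that a deck
\emph{encodes} $u$ if $\tau_{u}$ weakly increases along it from top to bottom.
Let $W$ be the set of all decks that encode some word.

For $a\in A$, define $m_{a}$ as follows. Run through the words $v$ of length
less than $|N|$, in order of weakly decreasing length. For each $v$, move the
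card $av$ to the place just below the card $v$, unless it is above $v$ already.
If $v$ is empty, move it to the top. Each of these steps is a push $g_{V,e}$.

\begin{statement}
\textit{Claim 3:} If $w$ encodes $u$, then $m_{a}w$ encodes $au$.
\end{statement}

[\textit{Proof of Claim 3:} Label each card by its value under $\tau_{u}$. At
the step for $v$, replace the label of $av$ by $\tau_{u}(v)$. At that moment,
the card $v$ still has its original label, because it is shorter than $av$.
Also, $\tau_{u}(v)\leq\tau_{u}(av)$. If $av$ is above $v$, then their labels are
therefore equal, and nothing changes. Otherwise, $av$ lands next to $v$ and
takes its label, or lands on top with the label $0$. So the labels remain
weakly increasing.

We have $\tau_{au}(av)=1+\tau_{u}(v)$, and $\tau_{au}=1+\tau_{u}$ on the cards
that do not begin with $a$. Hence, the final labels are the values of
$\tau_{au}-1$.] \medskip

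\begin{statement}
\textit{Claim 4:} If $w$ encodes $u$, then $w$ determines $\overline{u}$.
\end{statement}

[\textit{Proof of Claim 4:} We build a word $v$ from $w$ alone, starting with
the empty word. Call $a\in A$ \emph{eligible} if
$\overline{va}\neq\overline{v}$ and the card $va$ is above $\star$. As long as
there are eligible letters, append to $v$ the one whose card $va$ is highest.
Since $N$ is $\RR$-trivial, the right ideal $\overline{v}N$ shrinks strictly at
each step. So $|v|<|N|$ throughout, and $va$ is always a card.

We claim that $\overline{v}$ is always the product of the first $\tau_{u}(v)$
letters of $u$. This is true at the start. The number $\tau_{u}(va)$ is the
position of the first $a$ in $u$ after position $\tau_{u}(v)$, and it is finite
exactly when $va$ is above $\star$. So the letter we append is the first letter
after position $\tau_{u}(v)$ that changes the product. This preserves the
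claim. When the process stops, no later letter changes the product, so
$\overline{v}=\overline{u}$.] \medskip

By Claim 4, we may set $\pi(w):=\overline{u}$ whenever $w$ encodes $u$. Every
word is encoded by some deck, so $\pi$ is surjective. Claim 3 gives the
remaining assertions of \textbf{(b)}. \medskip

\textbf{(c)} One direction follows from \textbf{(a)}. For the other, let $w$
encode the empty word. Then $\pi(m_{a_{1}}\cdots m_{a_{t}}w)=a_{1}\cdots a_{t}$.
So $m\mapsto\pi(mw)$ is a surjective homomorphism from the submonoid generated
by the $m_{a}$ onto $N$.
\end{proof}

\subsection{The Hecke algebra}

Let $q\in\kk$, and let $\HH_{n}$ be the Hecke algebra of $S_{n}$ over $\kk$. It
has generators $T_{1},\ldots,T_{n-1}$ with $(T_{i}-q)(T_{i}+1)=0$, and a basis
$(T_{w})_{w\in S_{n}}$; see \cite{Mathas99}. The deformation of \eqref{eq.tl}
proposed in \cite[\S 16.2]{GriLaf24} is
\[
t_{\ell}^{\HH}=\sum_{j=\ell}^{n}T_{\ell}T_{\ell+1}\cdots T_{j-1}.
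\]
We write $[m]_{q}=1+q+\cdots+q^{m-1}$, and use the numbers $m_{I,\ell}$ and
$\delta_{I}$ from Example \ref{exa.GL}.

\begin{theorem}
\label{thm.hecke}The $\kk$-module $\HH_{n}$ has a basis in which the right
multiplications by $t_{1}^{\HH},\ldots,t_{n}^{\HH}$ are all upper-triangular.
Each lacunar set $I\subseteq[n-1]$ accounts for $\delta_{I}$ basis vectors, at
which the diagonal entry of $t_{\ell}^{\HH}$ is $[m_{I,\ell}]_{q}$.
\end{theorem}

\begin{proof}
We imitate Lemmas \ref{lem.split} and \ref{lem.key}, and induct on $n$. The case
$n=0$ is trivial. For $k\in[0,n-1]$, let $y_{k}$ be the sum of the $T_{w}$ over
all permutations $w$ that fix $1,\ldots,k$, and let $Y_{k}=\HH_{n}y_{k}$. We
have $T_{i}y_{k}=y_{k}T_{i}=qy_{k}$ for $i>k$, and $y_{k}$ commutes with $T_{i}$
for $i<k$. For $k\geq1$, the decompositions into right and left cosets give
\[
y_{k-1}=y_{k}\,t_{k}^{\HH}=\sum_{j=k}^{n}c_{j}y_{k},
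\qquad\text{where }c_{j}:=T_{j-1}T_{j-2}\cdots T_{k}.
\]
In particular, $Y_{0}\subseteq Y_{1}\subseteq\cdots\subseteq Y_{n-1}=\HH_{n}$.

For $\ell>k$, we have $y_{k}t_{\ell}^{\HH}=[n+1-\ell]_{q}\,y_{k}$. For
$\ell\leq k$, write
$t_{\ell}^{\HH}=t_{\ell}^{-}+T_{\ell}\cdots T_{k-1}t_{k}^{\HH}$. Here,
$t_{\ell}^{-}$ is the analogue of $t_{\ell}^{\HH}$ in $\HH_{k-1}$, with
$t_{k}^{-}=0$. Then
\begin{equation}
y_{k}t_{\ell}^{\HH}=t_{\ell}^{-}y_{k}+T_{\ell}\cdots T_{k-1}y_{k-1}
\equiv t_{\ell}^{-}y_{k}\pmod{Y_{k-1}}. \label{eq.hecke}
\end{equation}
So each $Y_{k}$ is invariant. The module $Y_{0}=\kk y_{0}$ accounts for
$I=\varnothing$.

Let $k\in[n-1]$. Let $d$ run over the $\binom{n}{k-1}$ shortest representatives
of the left cosets of $S_{k-1}\times S_{n-k+1}$, and let $v$ run over $S_{k-1}$.
The elements $T_{d}T_{v}c_{j}y_{k}$ with $j\in[k,n]$ form a basis of $Y_{k}$.
Their sums over $j$ form a basis of $Y_{k-1}$. Since $c_{j}$ commutes with
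$\HH_{k-1}$, the quotient $Y_{k}/Y_{k-1}$ is the direct sum of the images of
\[
T_{d}\,c_{j}\,\HH_{k-1}\,y_{k}\qquad(j\in[k+1,n]).
\]
These are $\binom{n}{k-1}(n-k)$ copies of $\HH_{k-1}$. On each copy,
$t_{\ell}^{\HH}$ acts as the scalar $[n+1-\ell]_{q}$ if $\ell>k$. By
\eqref{eq.hecke}, it acts as $0$ if $\ell=k$, and as right multiplication by
$t_{\ell}^{-}$ if $\ell<k$.

The induction hypothesis triangularizes each copy, with diagonal entries
indexed by the lacunar sets $I^{-}\subseteq[k-2]$. These entries are the
$[m_{I,\ell}]_{q}$ for $I=I^{-}\cup\{k\}$. Every nonempty lacunar $I$ arises
exactly once in this way, and
$\delta_{I}=\binom{n}{k-1}(n-k)\,\delta_{I^{-}}$, where $\delta_{I^{-}}$ is
computed for $k-1$ instead of $n$. Lifting these bases to $Y_{k}$, and listing
them by increasing $k$, proves the theorem.
\end{proof}

\section{Further remarks and questions}

The characterizations in Section \ref{sec.converse} concern cards that move
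upward. They do not cover shuffles such as random transpositions, whose
eigenvalues come from the representation theory of $S_{n}$. Even among the
rules that reinsert a single card, allowing both directions gives new linear
spectra: Any combination of move-to-top and move-to-bottom is a hyperplane walk
\cite{BiHaRo99}. Our proof of Lemma \ref{lem.interval} does not extend to such
rules, since a card of weight $0$ can then move up.

\begin{question}
Which positional rules have a linear spectrum when cards may move both up and
down?
\end{question}

For $\lambda_{1}>0$ and positive $p_{e}$, the weighted shuffle
\eqref{eq.weighted} has the same stationary distribution $\pi_{p}$ as the
Tsetlin library. Indeed, conditioning $\pi_{p}$ on the top $\ell-1$ cards gives
the analogous distribution on the remaining cards, and
$\sum_{e}p_{e}(K_{\ell,e}-1)$ runs the Tsetlin library on these.

\begin{question}
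Which push shuffles have a stationary distribution given by a product formula?
\end{question}

\end{document}
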